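\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\aA}{\mathcal{A}}
\newcommand*{\e}{\ddot{e}}
\newcommand*{\f}{\ddot{f}}
\newcommand*{\sylv}{\mathsf{sylv}}
\newcommand*{\baxt}{\mathsf{baxt}}
\newcommand*{\M}{\mathsf{M}}
\newcommand*{\std}{\mathrm{std}}
\newcommand*{\wt}{\mathrm{wt}}
\newcommand*{\Sh}{\mathrm{Sh}}
\newcommand*{\DecT}{\mathrm{DecT}}
\newcommand*{\IncT}{\mathrm{IncT}}
\newcommand*{\TR}{\mathrm{T}_{\mathrm{R}}}
\newcommand*{\TL}{\mathrm{T}_{\mathrm{L}}}
\newcommand*{\RecR}{\mathrm{TRec}_{\mathrm{R}}}
\newcommand*{\RecL}{\mathrm{TRec}_{\mathrm{L}}}

\begin{document}

\title[Crystals and sorting]{Crystals and sorting: a short proof that quasi-crystals define the sylvester and Baxter
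  monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cain and Malheiro proved that two words represent the same element of the sylvester or Baxter monoid exactly when a
  shape-preserving isomorphism of components of the quasi-crystal graph takes one to the other. This paper gives a short
  proof from the definitions, treating both monoids at once. Each component is the solution set of a chain of
  inequalities, and between two components of the same shape there is exactly one isomorphism, which is a fixed
  rearrangement of positions. Neither tableaux nor the hypoplactic monoid are used, and the proof also works in finite
  rank with no hypothesis on weights. The accompanying results on Robinson--Schensted-type correspondences,
  factorizations, and identities are recovered as corollaries.
\end{abstract}

\maketitle

\section{Introduction}

The plactic monoid can be read from Kashiwara's crystal graph \cite{Kas}: two words have the same Young tableau when
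they occupy corresponding vertices of isomorphic components. Cain and Malheiro \cite{CMhypo} found a subgraph, the
quasi-crystal graph, that does the same for the hypoplactic monoid. They then turned to the sylvester monoid of Hivert,
Novelli, and Thibon \cite{HNT} and the Baxter monoid of Giraudo \cite{Gir}, which are defined by inserting words into
binary search trees. The main theorem of \cite{CM} says that the quasi-crystal graph yields these monoids too, once
isomorphisms are required to preserve a suitable `shape': the resulting relation on words is a congruence, and it is the
one given by insertion \cite[Propositions~5.1, 6.1, 6.2, 7.1, and~7.2]{CM}.

The proof in \cite{CM}, which seems to be the only one in the literature, passes through the hypoplactic monoid. It
needs:
\begin{itemize}
\item[1.] the crystal description of the hypoplactic congruence, adapted from \cite{CMhypo} and resting on quasi-ribbon
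  tableaux, and the fact that this congruence contains the other two;
\item[2.] a reconstruction of weights from the abstract graph, which requires an infinite alphabet;
\item[3.] a case analysis of how a decreasing or increasing tree changes when a new greatest or least label is added
  \cite[Lemmata~4.8 and~4.9]{CM}.
\end{itemize}

This paper removes all three steps by working with the permutation that sorts a word. The descents of this permutation
describe the component of the word, so the required isomorphism can be written down. It is the only isomorphism, so
there are no weights to reconstruct (Section~\ref{sec:crystals}). The shape records where the same permutation is
greatest, and in the Baxter case also where it is least, on each interval. It therefore determines the descents, and its
compatibility with concatenation can be checked without trees (Section~\ref{sec:trees}). The theorem follows, in finite
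as well as infinite rank (Section~\ref{sec:main}).

No external result is assumed, but several ingredients are known. The inequalities \eqref{eq:chain} are those that
define Gessel's fundamental quasi-symmetric functions \cite{Ges}. That components are indexed by standard words is
\cite[Corollary~3.10]{CM}, where it is deduced from hypoplactic insertion. Closest to Section~\ref{sec:crystals} is the
work of Maas-Gari\'epy \cite{MG}, who showed that the corresponding sets of Young tableaux are connected from a single
source and that their graphs depend only on a descent composition. See also \cite{CMRR}, and \cite[\S~2.3]{BCDS} for a
form of Lemma~\ref{lem:edges} for crystal edges. Lemma~\ref{lem:insertion} is \cite[Proposition~4.8]{Gir} together with
\cite[Corollaries~4.11 and~4.14]{CM}, and goes back to \cite{HNT}. Lemma~\ref{lem:maxima} is the standard link between
Cartesian trees and range queries \cite{Vui,GBT}. A different description of the two congruences without trees, by
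`precedences', is given in \cite{CMR}. The contribution here is the direct route from the definitions to the theorem,
together with the finite-rank case, which is not stated in \cite{CM}.

\section{Preliminaries and notation}

Let $\aA = \{1 < 2 < \ldots\}$. Throughout, $X$ is either $\aA$, as in \cite{CM}, or a finite alphabet
$\{1 < \ldots < n\}$. The \emph{weight} $\wt(u)$ of a word $u = u_1\cdots u_m$ records how often each symbol occurs in
it.

Give position $p$ of $u$ the \emph{key} $(u_p,p)$, and order keys lexicographically. Let $\pi(u)$ be the permutation
that lists the positions in increasing order of key: first those holding $1$, from left to right, then those holding
$2$, and so on. For example, $\pi(42325) = 24315$. The \emph{standardization} $\std(u)$ replaces each symbol by the rank
of its key, so $\pi(u) = \std(u)^{-1}$. If $\alpha = \pi(u)$, then $u_{\alpha_1}\cdots u_{\alpha_m}$ is the weakly
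increasing rearrangement of $u$. This \emph{sorted word} carries the same information as $\wt(u)$.

A \emph{descent} of a permutation $\alpha$ of length $m$ is an index $k$ with $\alpha_k > \alpha_{k+1}$. Put
$\delta_k = 1$ if $k$ is a descent and $\delta_k = 0$ otherwise, and let $C_\alpha = \{\,w \in X^m : \pi(w) = \alpha\,\}$.
Comparing consecutive keys shows that, for $w \in X^m$,
\begin{equation}
  \label{eq:chain}
  w \in C_\alpha \iff w_{\alpha_{k+1}} \geq w_{\alpha_k} + \delta_k \quad\text{for all $1 \leq k < m$.}
\end{equation}

\section{Quasi-crystals and their isomorphisms}
\label{sec:crystals}

The \emph{quasi-Kashiwara operator} $\f_i$ is defined on the words that contain a symbol $i$ and have no $i+1$ anywhere
to the left of an $i$. It changes the rightmost $i$ to $i+1$, and $\e_i$ is its inverse. The \emph{quasi-crystal graph}
$\Gamma$ has vertex set $X^*$, with an edge labelled $i$ from $u$ to $v$ when $v = \f_i(u)$. A word is
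\emph{highest-weight} if no edge enters it. An \emph{isomorphism} of connected components is an isomorphism of labelled
digraphs; it is not assumed to preserve weights.

\begin{lemma}
  \label{lem:edges}
  Let $v$ be obtained from $u$ by changing one symbol $i$ to $i+1$. Then $v = \f_i(u)$ if and only if $\pi(v) = \pi(u)$.
\end{lemma}

\begin{proof}
  One key moves from $(i,p)$ to $(i+1,p)$. The order of the keys is unchanged exactly when no other key lies between
  these two, that is, when $u$ has no $i$ to the right of position $p$ and no $i+1$ to its left. This says precisely
  that $\f_i(u)$ is defined and is obtained by changing position $p$.
\end{proof}

\begin{proposition}
  \label{prop:components}
  The components of $\Gamma$ are the non-empty sets $C_\alpha$. Each contains exactly one highest-weight word, from which
  all its vertices can be reached by directed paths.
\end{proposition}

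\begin{proof}
  By Lemma~\ref{lem:edges}, no edge joins $C_\alpha$ to its complement. Start at any word of $C_\alpha$ and follow edges
  backwards. The sum of the symbols falls at each step, so the walk ends at a highest-weight word $h \in C_\alpha$.

  Subtracting $1$ from $h_{\alpha_1}$ violates none of the inequalities \eqref{eq:chain}, and subtracting $1$ from
  $h_{\alpha_{k+1}}$ can violate only the $k$-th. So if $h_{\alpha_1} > 1$, or if one of the inequalities were strict,
  Lemma~\ref{lem:edges} would give an edge into $h$. Hence $h_{\alpha_1} = 1$ and
  $h_{\alpha_{k+1}} = h_{\alpha_k} + \delta_k$ for all $k$, and so $h$ does not depend on the starting word.
\end{proof}

\begin{proposition}
  \label{prop:isomorphism}
  Let $C_\alpha$ and $C_\beta$ be components, where $\alpha$ and $\beta$ have the same length and the same descents. There
  is exactly one isomorphism $\theta : C_\alpha \to C_\beta$. For $u \in C_\alpha$ and $v \in C_\beta$, it satisfies
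  $\theta(u) = v$ if and only if $\wt(u) = \wt(v)$.
\end{proposition}

\begin{proof}
  Let $\theta$ move the symbol in position $\alpha_k$ to position $\beta_k$, for every $k$. By \eqref{eq:chain}, this is a
  bijection from $C_\alpha$ to $C_\beta$. By Lemma~\ref{lem:edges}, the edges labelled $i$ within either set are just the
  changes of one $i$ to $i+1$, so $\theta$ is an isomorphism. Moreover, $\theta(u) = v$ says that $u$ and $v$ have the same
  sorted word.

  Any isomorphism matches the two highest-weight words. At most one edge with a given label leaves each vertex, so by
  Proposition~\ref{prop:components} this determines the image of every vertex.
\end{proof}

\section{Binary trees and shapes}
\label{sec:trees}

\subsection{Insertion}

A symbol $a$ is inserted into a labelled binary tree by walking down from the root until an empty subtree is reached,
and placing $a$ there. The right strict binary search tree $\TR(u)$ is built from the empty tree by inserting
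$u_m,\ldots,u_1$, where $a$ turns left at a node labelled $b$ exactly when $a \leq b$. The left strict tree $\TL(u)$ is
built by inserting $u_1,\ldots,u_m$, where $a$ turns left exactly when $a < b$. Relabelling by $p$ the node created for
$u_p$ gives the \emph{recording trees} $\RecR(u)$ and $\RecL(u)$. The \emph{sylvester} and \emph{Baxter} relations are
\begin{align*}
  u \equiv_\sylv v &\iff \TR(u) = \TR(v), \\
  u \equiv_\baxt v &\iff \TL(u) = \TL(v) \text{ and } \TR(u) = \TR(v).
\end{align*}
That these are congruences will be proved rather than assumed.

The \emph{infix order} on the nodes of a binary tree takes the left subtree, then the root, then the right subtree,
recursively. The labels in this order form the \emph{infix reading}. A labelled tree $T$ is determined by its infix
reading and its underlying unlabelled tree $\Sh(T)$.

For a word $\alpha$ without repeated symbols, the \emph{decreasing tree} $\DecT(\alpha)$ is empty if $\alpha$ is.
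Otherwise, write $\alpha = \lambda c\rho$ with $c$ greatest; the tree has root $c$, left subtree $\DecT(\lambda)$, and
right subtree $\DecT(\rho)$. It is the only tree with infix reading $\alpha$ whose labels decrease away from the root.
The \emph{increasing tree} $\IncT(\alpha)$ is defined in the same way with $c$ least. The \emph{shapes} of a word $u$ are
\[
  \sigma_\sylv(u) = \Sh\bigl(\DecT(\pi(u))\bigr), \qquad
  \sigma_\baxt(u) = \Bigl(\Sh\bigl(\IncT(\pi(u))\bigr),\,\sigma_\sylv(u)\Bigr).
\]
From now on, $\M$ stands for either $\sylv$ or $\baxt$.

\begin{lemma}
  \label{lem:insertion}
  For every word $u$, one has $\RecR(u) = \DecT(\pi(u))$ and $\RecL(u) = \IncT(\pi(u))$. Furthermore,
  \[
    u \equiv_\M v \iff \sigma_\M(u) = \sigma_\M(v) \text{ and } \wt(u) = \wt(v).
  \]
\end{lemma}

\begin{proof}
  When $u_p$ meets the node of $u_q$, one has $p < q$ in the construction of $\TR(u)$, and $p > q$ in that of $\TL(u)$.
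  In both cases, therefore, $u_p$ turns left exactly when $(u_p,p) < (u_q,q)$. So both recording trees have infix reading
  $\pi(u)$. Labels decrease away from the root in $\RecR(u)$ and increase in $\RecL(u)$, which proves the first claim.
  Thus the unlabelled trees underlying $\TR(u)$ and $\TL(u)$ are those in the definition of the shapes, and the infix
  reading of each is the sorted word of $u$. The second claim follows.
\end{proof}

\subsection{Maxima on intervals}

Call permutations $\alpha$ and $\beta$ of the same length \emph{max-equivalent} if, for every non-empty interval $I$ of
indices, the same $k \in I$ maximizes $\alpha_k$ and $\beta_k$. Define \emph{min-equivalent} similarly.

\begin{lemma}
  \label{lem:maxima}
  Permutations $\alpha$ and $\beta$ are max-equivalent if and only if $\Sh(\DecT(\alpha)) = \Sh(\DecT(\beta))$. The same
  holds for min-equivalence and $\IncT$.
\end{lemma}

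\begin{proof}
  The recursion for $\DecT$ splits an interval at the index of its maximum, so max-equivalent permutations give the same
  unlabelled tree.

  Conversely, number the nodes of $\DecT(\alpha)$ in infix order, so that node $k$ has label $\alpha_k$. Given $I$, walk
  down from the root. While the current node is not in $I$, the interval $I$ lies in one of its two subtrees; enter that
  subtree. The first node of $I$ reached is an ancestor of all the others and so has the greatest label. This walk uses
  only the unlabelled tree. For minima, reverse the order of the labels.
\end{proof}

\begin{lemma}
  \label{lem:products}
  Let $u,v,x,y$ be words with $\wt(u) = \wt(v)$. If $\pi(u)$ and $\pi(v)$ are max-equivalent, then so are
  $\alpha = \pi(xuy)$ and $\beta = \pi(xvy)$. The same holds for min-equivalence.
\end{lemma}

\begin{proof}
  Call an index $k$ \emph{low}, \emph{middle}, or \emph{high} according as position $\alpha_k$ lies in $x$, $u$, or $y$.
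  For each symbol in turn, $\alpha$ lists its positions in $x$, then in $u$, then in $y$. Since $\wt(u) = \wt(v)$, it
  follows that $\beta$ classifies the indices in the same way, and that $\alpha_k = \beta_k$ for low and high $k$. The
  middle entries of $\alpha$ and $\beta$ spell $\pi(u)$ and $\pi(v)$, with the length of $x$ added to every entry.

  Let $I$ be an interval. If $I$ contains a high index, both maxima lie at its high indices, where $\alpha$ and $\beta$
  agree. If $I$ contains only low indices, they agree throughout $I$. Otherwise both maxima lie at the middle indices of
  $I$. These are consecutive among all the middle indices, so the hypothesis on $\pi(u)$ and $\pi(v)$ applies. For
  minima, interchange `low' and `high'.
\end{proof}

\section{Crystallizing the sylvester and Baxter monoids}
\label{sec:main}

\subsection{Definition by crystals}

Write $u \sim_\M v$ if there is an isomorphism $\theta$ from the component of $u$ to that of $v$ such that
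$\theta(u) = v$ and $\sigma_\M(\theta(w)) = \sigma_\M(w)$ for every $w$ in the component of $u$.

\begin{theorem}
  \label{thm:main}
  For $\M \in \{\sylv,\baxt\}$, in finite or infinite rank, the relations $\sim_\M$ and $\equiv_\M$ on $X^*$ are equal and
  are congruences.
\end{theorem}

\begin{proof}
  Each relation implies $\sigma_\M(u) = \sigma_\M(v)$, so suppose that this holds. By Lemma~\ref{lem:maxima}, applied to
  the intervals $\{k,k+1\}$, the permutations $\pi(u)$ and $\pi(v)$ have the same length and descents. By
  Proposition~\ref{prop:isomorphism}, there is exactly one isomorphism $\theta$ from the component of $u$ to that of $v$.
  It preserves shape, because $\pi$, and hence $\sigma_\M$, is constant on components. By the same proposition and
  Lemma~\ref{lem:insertion},
  \[
    u \sim_\M v \iff \theta(u) = v \iff \wt(u) = \wt(v) \iff u \equiv_\M v.
  \]
  Finally, if $u$ and $v$ have the same weight and shape, then so do $xuy$ and $xvy$, by Lemmata~\ref{lem:maxima}
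  and~\ref{lem:products}. Hence $\equiv_\M$ is a congruence.
\end{proof}

The last step, with the equality $\pi(\std(u)) = \pi(u)$, also shows that $\sigma_\M$ satisfies the two axioms for an
`abstract shape' in \cite[\S~5]{CM}.

For example, let $u = 42325$ and $v = 24325$. The permutations $\pi(u) = 24315$ and $\pi(v) = 14325$ are max-equivalent,
so $u \sim_\sylv v$; the isomorphism exchanges the first two symbols of every word in the component. The two
permutations have their least entries at different indices, so $u \not\sim_\baxt v$.

The rest of this section is not needed for Theorem~\ref{thm:main}. It recovers the principal applications given in
\cite{CM}, and takes $X = \aA$.

\subsection{The Robinson--Schensted-type correspondences}

The sylvester $\mathrm{Q}$-symbol of $u$ is $\RecR(u)$, and its Baxter $\mathrm{Q}$-symbol is $(\RecL(u),\RecR(u))$. The
first part of the next result is \cite[Propositions~6.6 and~7.6]{CM}.

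\begin{corollary}
  \label{cor:rs}
  Two words lie in the same component exactly when their $\mathrm{Q}$-symbols are equal. The $\equiv_\M$-class of $u$
  consists of one word from each component of shape $\sigma_\M(u)$.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:insertion}, either $\mathrm{Q}$-symbol determines and is determined by $\pi(u)$, so the first claim
  follows from Proposition~\ref{prop:components}. As in the proof of Theorem~\ref{thm:main}, a component of shape
  $\sigma_\M(u)$ contains exactly one word equivalent to $u$, namely $\theta(u)$, and other components contain none.
\end{proof}

\subsection{Counting factorizations}

The shape of an element of $\aA^*/{\equiv_\M}$ is the common shape of the words that represent it.

\begin{corollary}[{\cite[Theorems~6.8 and~7.8]{CM}}]
  The number of ways to write an element of shape $T$ as the product of an element of shape $U$ and an element of shape
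  $V$ depends only on $T$, $U$, and $V$.
\end{corollary}

\begin{proof}
  Fix components $C_\alpha$ and $C_\beta$ of shapes $U$ and $V$. By Corollary~\ref{cor:rs}, they contain one
  representative of each element of these shapes. So the factorizations of an element correspond to its representatives
  $z$ in the set of concatenations $C_\alpha C_\beta$. Whether $z \in C_\alpha C_\beta$ depends only on the order of the
  keys of $z$, so $C_\alpha C_\beta$ is a union of components. By Corollary~\ref{cor:rs} again, the required number is the
  number of these components that have shape $T$.
\end{proof}

\subsection{Satisfying an identity}

The following identities are proved using the quasi-crystal in \cite[Theorems~6.9 and~7.9]{CM} and using insertion in
\cite{CMid}. The argument below is a version of the second proof for intervals.

\begin{corollary}
  For all words $x$ and $y$, one has $xyxy \equiv_\sylv yxxy$ and $xyxyxy \equiv_\baxt xyyxxy$.
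\end{corollary}

\begin{proof}
  Suppose that $\wt(s) = \wt(t)$ and that every symbol of $s$ occurs in $r$. As in Lemma~\ref{lem:products}, the maxima of
  $\pi(sr)$ and $\pi(tr)$ are at the same index on any interval whose entries include a position in $r$. The list of
  positions of each symbol ends in $r$, so any other interval lies within one such list, where both permutations
  increase. Hence $\pi(sr)$ and $\pi(tr)$ are max-equivalent. Symmetrically, $\pi(rs)$ and $\pi(rt)$ are min-equivalent.

  The two sides of the first identity share the suffix $r = xy$, and those of the second share it as both prefix and
  suffix. Lemmata~\ref{lem:maxima} and~\ref{lem:insertion} complete the proof.
\end{proof}

\section{Perspectives}

In rank $n$, the empty word and $n\cdots 21$ are both isolated vertices, so, as observed in \cite[\S~3]{CM}, an
isomorphism need not preserve weight. Proposition~\ref{prop:isomorphism} shows that this cannot happen once length and
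descents are preserved. Thus, if $\sigma(u)$ is any function of $\pi(u)$ that determines its length and descents, then in
every rank two words are linked by a $\sigma$-preserving isomorphism exactly when they have the same weight and the same
value of $\sigma$. To obtain a further monoid from such a shape, all that remains to be proved is the analogue of
Lemma~\ref{lem:products}.

\end{document}
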